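\documentclass[10pt,reqno,a4paper]{amsart}

\usepackage{amssymb,amsmath,mathrsfs,fullpage,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\On}{\mathrm{O}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cc}{\mathsf{C}}
\newcommand{\Cz}{\overline{\mathsf{C}(0)}}
\newcommand{\Hh}{\mathsf{H}}
\newcommand{\CB}{\mathscr{C}_B(\mathbb{R}^n)}
\newcommand{\Pp}{\mathscr{P}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\KN}{\mathbin{\bigcirc\mspace{-15mu}\wedge\mspace{3mu}}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
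\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A one-stage proof of boundary gluing for curvature conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frerichs recently showed that, for a large class of convex curvature conditions, allowing suitable corners along a possibly non-compact hypersurface does not change the weak homotopy type of the space of metrics.
We give a short proof of this result in its full generality.
Once the two unit normals are aligned, the deformation is the straight line to a metric given by one explicit formula.
A single curvature computation yields the gluing theorems of Perelman type and of Gromov-Lawson type, as well as the boundary deformation principle.
The local flexibility lemma is not needed.
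\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gluing two Riemannian manifolds along isometric boundaries produces a corner.
Whether the corner can be smoothed within a given curvature condition depends on the sum of the two second fundamental forms.
For compact manifolds, Perelman~\cite{Perelman} showed that positive Ricci curvature survives if this sum is positive definite.
Gromov-Lawson~\cite{GL} showed that positive scalar curvature passes to the double if the boundary has positive mean curvature.
Frerichs~\cite{F26} recently derived these and many later results from a common principle, which allows non-compact boundaries and compares entire spaces of metrics.
The purpose of this paper is to give a short and elementary proof of that principle.

We first recall the statements.
Let $n\geq2$, let $\CB$ be the space of algebraic curvature tensors on $\R^n$, and let $\Cc\subset\CB$ be an open, convex and $\On(n)$-invariant cone.
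We write $\RR_\Cc(N)$ for the space of metrics on an $n$-manifold $N$ whose curvature tensor lies in $\Cc$ in every orthonormal frame, with the weak $C^\infty$-topology.
If $N$ has a boundary, $g_0$ is the metric induced on it, and $\II_g(v,w)=-g(\nabla_v\nu,w)$ is its second fundamental form for the inward unit normal $\nu$.

Let $M_1,M_2$ be $n$-manifolds with common boundary $\Sigma\neq\varnothing$, and let $M=M_1\cup_\Sigma M_2$ carry the smooth structure given by some choice of collars.
Nothing is assumed to be compact.
For an $\On(n-1)$-invariant set $\Hh$ of symmetric bilinear forms on $\R^{n-1}$, put
\[
\RR^\Hh_\Cc(M_1\sqcup M_2):=\{g_1\sqcup g_2\in\RR_\Cc(M_1\sqcup M_2):(g_1)_0=(g_2)_0,\ \II_{g_1}+\II_{g_2}\in\Hh\},
\]
where the last condition is read pointwise in orthonormal frames of $\Sigma$.
Let $\bb$ be the standard inner product, $\bb^\perp=e_1^\ast\otimes e_1^\ast$, and $\R^{n-1}=e_1^\perp$.
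The symbol $\KN$ is the Kulkarni-Nomizu product, and $\Cc_{\mathcal R>0}$ is the cone of tensors with positive curvature operator.

\begin{theoremA}[Perelman type, \cite{F26}]
Suppose that $\Cc_{\mathcal R>0}\subset\Cc$, and let $\Hh=\{h:h\geq0\}$.
Then $\RR_\Cc(M)\hookrightarrow\RR_\Cc^\Hh(M_1\sqcup M_2)$ is a weak homotopy equivalence.
\end{theoremA}

\begin{theoremB}[Gromov-Lawson type, \cite{F26}]
Suppose that $\bb\KN\bb^\perp\in\Cc$, and let $\Hh=\{h:h\KN\bb^\perp\in\overline{\Cc}\}$.
Then $\RR_\Cc(M)\hookrightarrow\RR_\Cc^\Hh(M_1\sqcup M_2)$ is a weak homotopy equivalence.
\end{theoremB}

\begin{theoremC}[Deformation principle, \cite{F26}]
Suppose that $\bb\KN\bb^\perp\in\Cc$.
Let $g\in\RR_\Cc(N)$, and let $k$ be a symmetric $(0,2)$-tensor field on $\partial N$ with $(\II_g-k)\KN\bb^\perp\in\overline\Cc$ everywhere.
Then $g$ is joined in $\RR_\Cc(N)$ to a metric with second fundamental form $k$, by a path that is constant outside any given neighbourhood of $\partial N$.
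\end{theoremC}

These theorems have more general versions in~\cite{F26}, with non-constant curvature bounds, weaker boundary conditions and normal forms at the boundary.
We prove those as well, see Theorem~\ref{gluing}, Remark~\ref{general} and Corollary~\ref{normalform}.

To our knowledge, the proof in~\cite{F26} is the only earlier one in this generality.
It follows the two-stage scheme of B\"ar-Hanke~\cite{BH23}.
After the geodesic collars of a family of metrics have been made equal, the local flexibility lemma~\cite{BH22} brings the metrics into a normal form with a large second normal derivative.
A second deformation then changes the second fundamental form.
Its curvature is controlled by uniform estimates for the normal forms in nearly orthonormal frames, which use a quantitative Gram-Schmidt lemma.

We work instead in one arbitrary collar, with coordinate $t$, and deform only once.
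To pass from $g$ to $g+tT$ near the boundary, up to a term of order $t^2$, we follow the straight line from $g$ to
\begin{equation}\label{formula}
g+\chi\,T-\omega\,m,\qquad\text{where}\quad \partial_t\chi=\eta,\quad\partial_t\omega=2\chi.
\end{equation}
Here $\eta$ falls from $1$ to $0$ within a thin layer, and $m$ is a large multiple of $g_0$.
Consider a point where $\eta$ has the value $u$.
The curvature of~\eqref{formula} there is close to the curvature of $g+utT$ at the boundary plus three terms.
The first has the right sign by the boundary condition.
The second is an error of size $O(\sqrt u)$ that vanishes on tangential vectors.
The third is $u\,m\KN\dd t^2$, and it absorbs the second by a compactness argument.
Since the homotopy is linear, it keeps smooth metrics smooth, so the relative statement needs no further work.

Several ingredients are due to others.
The term $\chi T$ with $\chi$ concave was used by Brendle-Marques-Neves~\cite{BMN} for scalar curvature and by Chow~\cite{Chow} for positive curvature operator and isotropic curvature.
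Dominating errors by a large quadratic term is the idea of~\cite{BH23}, and varying the width of the layer over a partition of unity is taken from~\cite{F25}.
The absorption of non-tangential errors by $\bb\KN\bb^\perp$ and the identity in Lemma~\ref{gausslemma} underlie~\cite{F26}; for sectional curvature, that identity occurs in Reiser-Wraith~\cite{RW}.
Perelman's interpolation, as developed in~\cite{BWW,RW,LLY}, is a different route, which treats particular curvature conditions along compact boundaries.
The contribution of this paper is the coupling of the two cut-offs in~\eqref{formula} and the comparison with $g+utT$.
Together they replace the local flexibility lemma, the normal forms and their estimates.

Section~2 isolates the algebraic properties of curvature conditions that we need and records how curvature depends on normal derivatives.
Section~3 contains the deformation and the proof of Theorems~A and~B.
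Section~4 deduces Theorem~C and the normal forms.
No result of~\cite{F26} is used.

\section{Preliminaries}

\subsection{General definitions and notation}
Our signs are such that $R(v,w,w,v)$ is the sectional curvature of an orthonormal pair, and
\[
(h\KN k)_{ijpq}=h_{iq}k_{jp}+h_{jp}k_{iq}-h_{ip}k_{jq}-h_{jq}k_{ip}.
\]
Tensors on $\R^{n-1}=e_1^\perp$ are extended to $\R^n$ by the orthogonal projection.
Tensors on a tangent space of the boundary are moved to $\R^{n-1}$ by a linear isometry, whose choice will not matter.
We set
\[
\ee:=\bb\KN\bb^\perp,\qquad \Pp:=\{R\in\CB:R|_{\R^{n-1}}=0\}.
\]
Thus $R-R|_{\R^{n-1}}\in\Pp$ for every $R$.
For a symmetric bilinear form $S$ on $\R^n$, the product $S\KN\bb^\perp$ lies in $\Pp$ and depends only on $S|_{\R^{n-1}}$.

\subsection{Flexible curvature conditions}

\begin{definition}\label{flexible}
A family $(\Cc(\sigma))_{\sigma\in\R}$ of convex, $\On(n)$-invariant subsets of $\CB$ is \emph{flexible} if
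\begin{enumerate}
\item[(F1)] the set $\{(\sigma,R):R\in\Cc(\sigma)\}$ is open;
\item[(F2)] $\Cc(0)$ is a cone, and $\Cc(\sigma)+\Cz\subset\Cc(\sigma)$ for all $\sigma$;
\item[(F3)] $\dist(E+\Lambda\ee,\Cc(0))\to0$ as $\Lambda\to\infty$, for every $E\in\Pp$.
\end{enumerate}
\end{definition}

Taking $E=0$ in (F3) shows that $\ee$ lies in the closed convex cone $\Cz$.
For a continuous function $\sigma\colon N\to\R$, a metric \emph{satisfies $\Cc(\sigma)$} if its curvature tensor at each $x\in N$ lies in $\Cc(\sigma(x))$ in orthonormal frames.
The spaces $\RR_{\Cc(\sigma)}$ and $\RR^\Hh_{\Cc(\sigma)}$ are defined accordingly.

The families in~\cite[Sec.~2.2]{F26} consist of open $\On(n)$-invariant sets with
\[
\overline{\Cc(\sigma_1)}\subset\Cc(\sigma_2)\ \text{ for }\sigma_1>\sigma_2,\qquad
\overline{\Cc(\sigma_1)}+\Cc(\sigma_2)\subset\Cc(\sigma_1+\sigma_2),\qquad
\lambda\Cc(\sigma)\subset\Cc(\lambda\sigma)\ \text{ for }\lambda>0,
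\]
and each $R\in\Cc(\sigma)$ lies in $\Cc(\sigma')$ for some $\sigma'>\sigma$.
Such a family is \emph{GL-flexible} if $\ee\in\Cc(0)$.
It is \emph{P-flexible} if, for some $\tau>0$, we have $\ee+r\,\bb\KN\bb+E\in\Cc(0)$ whenever $0<r\leq1$, $E\in\Pp$ and $\|E\|<\tau\sqrt r$.

\begin{proposition}\label{examples}
All P-flexible and GL-flexible families are flexible.
So is the constant family $\Cc(\sigma)=\Cc$ for a cone as in Theorem~A or~B.
If a flexible family has $\ee\in\Cc(0)$, then $\Cc(0)+\Pp=\CB$.
\end{proposition}

\begin{proof}
For the families of~\cite{F26}, convexity and (F2) follow from the second and third displayed properties.
If $R\in\Cc(\sigma)$, then a neighbourhood of $R$ lies in some $\Cc(\sigma')$ with $\sigma'>\sigma$, and hence in $\Cc(\sigma'')$ for all $\sigma''<\sigma'$.
This is (F1).
For constant families (F1) is clear, and (F2) follows from $R+S=(R+S-S')+S'$ with $S'\in\Cc$ close to $S\in\overline\Cc$.

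If $\ee\in\Cc(0)$, then $E+\Lambda\ee=\Lambda(\ee+E/\Lambda)\in\Cc(0)$ for every $E\in\CB$ and all large $\Lambda$.
This gives (F3) and the last assertion.
In the remaining cases, fix $E\in\Pp$ and $\kappa>0$.
It suffices to show that $E+\Lambda\ee+\kappa\,\bb\KN\bb\in\Cc(0)$ for all large $\Lambda$.
For a P-flexible family, divide by $\Lambda$ and take $r=\kappa/\Lambda$.
For Theorem~A, the curvature operator of this tensor on $(e_1\wedge\R^{n-1})\oplus\bigwedge^2\R^{n-1}$ has the form
\[
\begin{pmatrix}\Lambda\id+O(1)&O(1)\\O(1)&2\kappa\id\end{pmatrix},
\]
which is positive definite for large $\Lambda$.
\end{proof}

From now on we fix a flexible family $\Cc$.

\begin{lemma}\label{absorb}
Let $Z\subset\R\times\CB\times[0,1]$ be compact.
Suppose that every $(\sigma,R,u)\in Z$ has $R\in\Cc(\sigma)+\Pp$, and $R\in\Cc(\sigma)$ if $u=0$.
Then there is $\Lambda>0$ such that $R+u\Lambda\ee\in\Cc(\sigma)$ for all $(\sigma,R,u)\in Z$.
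\end{lemma}

\begin{proof}
The sets $Z_\Lambda=\{(\sigma,R,u)\in Z:R+u\Lambda\ee\in\Cc(\sigma)\}$ are open in $Z$ by (F1) and increase with $\Lambda$ by (F2).
So it suffices to show that they cover $Z$.
Points with $u=0$ lie in all of them.
If $u>0$, write $R=R'+E$ with $R'\in\Cc(\sigma)$ and $E\in\Pp$.
By (F3), $E+u\Lambda\ee$ is the sum of an element of $\Cc(0)$ and a tensor $E'$ that tends to zero as $\Lambda\to\infty$.
For large $\Lambda$ we have $R'+E'\in\Cc(\sigma)$, and (F2) applies.
\end{proof}

\subsection{Curvature in a collar}
Let $N$ be an $n$-manifold with boundary $\Sigma$.
Fix a collar $[0,1)\times\Sigma\subset N$, with points $(t,y)$.
In a chart of $\Sigma$, we regard a $(0,2)$-tensor field as a matrix of functions and denote partial derivatives by subscripts $t$ and $y$.
For a metric $f$, put $Jf:=(f,f_t,f_y,f_{yy})$.

The Gram-Schmidt process, applied to $\partial_{y^2},\dots,\partial_{y^n},\partial_t$ in this order, gives a linear isometry $\iota_f\colon\R^n\to(T_xN,f)$ that maps $\R^{n-1}$ onto $\ker\dd t$.
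It is a smooth function of the matrix $f$, and $\iota_f^\ast\dd t^2=|\dd t|_f^2\,\bb^\perp$.

\begin{lemma}\label{structure}
We have
\[
\iota_f^\ast R_f=F(Jf)+P_f(f_{ty})-\tfrac12L_f(f_{tt}),\qquad L_f(S):=|\dd t|_f^2\,(\iota_f^\ast S)\KN\bb^\perp.
\]
Here $F$ is smooth, and $P_f,L_f$ are linear maps with values in $\Pp$ that depend smoothly on the matrix $f$.
\end{lemma}

\begin{proof}
In coordinates, $R_{ijpq}$ is the sum of a smooth function of $(f,\partial f)$ and
\[
\tfrac12\bigl(\partial_i\partial_pf_{jq}+\partial_j\partial_qf_{ip}-\partial_i\partial_qf_{jp}-\partial_j\partial_pf_{iq}\bigr).
\]
If all four indices are tangential, this expression involves neither $f_{ty}$ nor $f_{tt}$.
The terms involving $f_{tt}$ add up to $-\tfrac12f_{tt}\KN\dd t^2$.
\end{proof}

Along $\Sigma$ we shall use the Gauss equation
\begin{equation}\label{gauss}
R_g|_{T\Sigma}=R_{g_0}-\tfrac12\,\II_g\KN\II_g
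\end{equation}
and, for a symmetric $(0,2)$-tensor field $T$, the formula
\begin{equation}\label{sff}
\II_{g+tT}=\II_g-\tfrac12|\dd t|_g\,T|_{T\Sigma}.
\end{equation}
The latter holds because, for tangential $i,j$, adding $tT$ changes the Christoffel symbol $\Gamma_{ij,p}$ on $\Sigma$ by $-\tfrac12(\partial_pt)\,T_{ij}$, and $\dd t(\nu)=|\dd t|_g$.

\section{The gluing}

We keep $N$ and its collar, and fix a continuous function $\sigma\colon N\to\R$.
A \emph{family} of tensor fields is a continuous map, for the weak $C^\infty$-topology, from a compact Hausdorff space $K$.
The parameter $\xi\in K$ is usually suppressed.
The words \emph{near $\Sigma$} refer to a neighbourhood that does not depend on $\xi$.

\subsection{Cut-off functions}
Choose smooth functions $\varphi_\alpha$ on $\Sigma$ with $\sum_\alpha\varphi_\alpha^2=1$ whose supports $B_\alpha$ are compact, lie in charts and form a locally finite cover.
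Choose a smooth non-increasing function $\theta\colon[0,\infty)\to[0,1]$ with $\theta=1$ near $0$ and $\theta=0$ on $[1,\infty)$.
For a collection $\delta=(\delta_\alpha)$ of numbers in $(0,\tfrac12)$, define
\[
\eta(t,y):=\sum_\alpha\varphi_\alpha(y)^2\,\theta(t/\delta_\alpha)^2,\qquad
\chi(t,y):=\int_0^t\eta(r,y)\,\dd r,\qquad
\omega(t,y):=2\int_0^t\chi(r,y)\,\dd r.
\]
Near $\Sigma$ we have $\eta=1$, $\chi=t$ and $\omega=t^2$.

All estimates take place on one of the compact \emph{boxes} $Q_\beta:=[0,\tfrac12]\times B_\beta$, for which we put
\[
\eps=\eps_\beta:=\max\{\delta_\alpha:B_\alpha\cap B_\beta\neq\varnothing\}.
\]
Each $\delta_\alpha$ enters only finitely many $\eps_\beta$.
Hence $\delta$ can be chosen so that every $\eps_\beta$ lies below its own prescribed positive bound.
This takes care of the non-compactness of $\Sigma$.
The notation $O(\eps)$ refers to a bound on the box that is uniform in $\delta$, in $\xi$ and in the homotopy parameter.

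\begin{lemma}\label{cutoff}
On each box the following holds, with constants independent of $\delta$:
\begin{enumerate}
\item[(a)] $0\leq\eta\leq1$, $\eta_t\leq0$, and $\eta$ vanishes with all its derivatives where $t\geq\eps$;
\item[(b)] $0\leq\chi\leq\min\{t,\eps\}$, $0\leq\omega\leq2\eps t$, and $\chi_y,\chi_{yy},\omega_y,\omega_{yy}$ are $O(\eps)$;
\item[(c)] $|\eta_y|+t|\eta_t|\leq\mathrm{const}\cdot\sqrt\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is clear, and (b) follows by integration since $\eta_y$ and $\eta_{yy}$ are bounded.
For (c), write $\eta=\sum w_\alpha^2$ with $w_\alpha=\varphi_\alpha\,\theta(t/\delta_\alpha)$.
Only finitely many terms occur on the box.
The functions $\partial_yw_\alpha$ and $t\,\partial_tw_\alpha$ are bounded, the latter because $x\theta'(x)$ is bounded.
Now apply the Cauchy-Schwarz inequality.
\end{proof}

Given a neighbourhood $\UU$ of $\Sigma$, we denote by $\rho\colon N\to[0,1]$ a smooth function with $\rho=1$ near $\Sigma$ whose support lies in $\UU\cap([0,\tfrac12]\times\Sigma)$.
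It is always chosen before $\delta$.

\subsection{Alignment of normals}\label{alignsec}
The glued manifold $M$ has a bicollar $(-1,1)\times\Sigma$, with coordinate $z\geq0$ on $M_1$.
When gluing, we take $N=M_1\sqcup M_2$ and $t=|z|$, and we assume that $\sigma$ is continuous on $M$.
A metric $g_1\sqcup g_2$ with $(g_1)_0=(g_2)_0$ is a continuous tensor field on $M$ exactly if its inward unit normals satisfy $\nu_1=-\nu_2$.
We arrange this by a first-order version of the uniqueness of collars, cf.~\cite[Chap.~8]{Hirsch}.

\begin{lemma}\label{align}
Let $g=g_1\sqcup g_2$ be a family in $\RR_{\Cc(\sigma)}(M_1\sqcup M_2)$ with $(g_1)_0=(g_2)_0$.
Then $g$ is homotopic in this space to a family of metrics that are continuous on $M$.
The homotopy preserves the boundary metric and both second fundamental forms, and it is constant for each $\xi$ for which $g(\xi)$ is already continuous on $M$.
\end{lemma}

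\begin{proof}
Let $\Psi$ be the automorphism of $TM|_\Sigma$ that is the identity on $T\Sigma$ and sends $-\nu_2$ to $\nu_1$.
Then $\Psi^\ast g_1=g_2$ along $\Sigma$.
We can write $\Psi=\id+V\otimes\dd z$, and $v:=\dd z(V)>-1$ because $\nu_1$ and $-\nu_2$ both point into $M_1$.
Put
\[
W:=\frac{\log(1+v)}{v}\,V,
\]
where the factor is smooth and equals $1$ at $v=0$.
Summing the exponential series gives $\exp(W\otimes\dd z)=\Psi$.
Extend $W$ to the collar independently of $t$, and consider the vector field $X:=\rho\chi W$ on $M_1$.
It vanishes on $\Sigma$ and outside the boxes, and it is $O(\eps_\beta)$ on $Q_\beta$.

The finitely many boxes that meet $Q_\beta$, enlarged to $t\leq\tfrac34$, form a compact neighbourhood of $Q_\beta$.
If $\eps$ is small for each of them, then the flow lines of $X$ from $Q_\beta$ exist for $|s|\leq1$ and stay as close to their starting points as we wish, for all $\xi$.
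Over all $\beta$, this puts finitely many conditions on each $\delta_\alpha$.
So for suitable $\delta$ the field $X$ has a global flow $\Phi_s$, which is continuous in $(\xi,s)$.
The curvature of $\Phi_s^\ast g_1$ at $x$ is that of $g_1$ at $\Phi_s(x)$.
By (F1) and compactness, it lies in $\Cc(\sigma(x))$ for $s\in[0,1]$ once these displacements are small enough.

Near $\Sigma$ we have $X=zW$.
Hence $\Phi_s$ fixes $\Sigma$ pointwise and has differential $\exp(sW\otimes\dd z)$ there.
If $\nu_1=-\nu_2$, then $X=0$.
Thus $\Phi_s^\ast g_1\sqcup g_2$ is the required homotopy.
\end{proof}

\subsection{A one-stage deformation scheme}
We return to a general manifold $N$.

\begin{definition}\label{admissible}
Let $g\in\RR_{\Cc(\sigma)}(N)$, let $k$ be a symmetric $(0,2)$-tensor field on $\Sigma$, and put $h:=\II_g-k$.
We call $k$ \emph{admissible} for $g$ if, at every point of $\Sigma$,
\begin{enumerate}
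\item[(A1)] $h\KN\bb^\perp\in\Cz$;
\item[(A2)] $R_{g_0}-\tfrac12(\II_g-uh)\KN(\II_g-uh)\in\Cc(\sigma)+\Pp$ for all $u\in[0,1]$.
\end{enumerate}
\end{definition}

By~\eqref{gauss}, $\II_g$ itself is admissible.
If $k$ is admissible, so is every tensor on the segment from $\II_g$ to $k$.

\begin{theorem}\label{deform}
Let $g$ be a family in $\RR_{\Cc(\sigma)}(N)$.
Let $\tilde g$ be a family of symmetric $(0,2)$-tensor fields on the collar such that $\tilde g=g$ on $TN|_\Sigma$ and $\II_{\tilde g}$ is admissible for $g$.
Then there is a smooth function $\lambda_0\colon\Sigma\to(0,\infty)$ with the following property.

Let $\UU$ be a neighbourhood of $\Sigma$, and let $m$ be a family of symmetric $(0,2)$-tensor fields on the collar with $m|_{T\Sigma}=\lambda g_0$ for functions $\lambda\geq\lambda_0$.
Then there is a family $f$ of metrics on $N$ such that
\begin{enumerate}
\item[(a)] $(1-s)g+sf$ satisfies $\Cc(\sigma)$ for all $s\in[0,1]$;
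\item[(b)] $f=\tilde g-t^2m$ near $\Sigma$;
\item[(c)] $f=g$ outside $\UU$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\tilde g=g+tT$ for the family $T(t,y)=\int_0^1(\tilde g-g)_t(rt,y)\,\dd r$.
By~\eqref{sff},
\[
h:=\II_g-\II_{\tilde g}=\tfrac12|\dd t|_g\,T|_{T\Sigma}.
\]
Put
\[
f:=g+\rho\,(\chi T-\omega m),\qquad\gamma:=(1-s)g+sf.
\]
Then (b) and (c) hold, and $\gamma=g$ outside the boxes.
It remains to show that $\gamma$ satisfies $\Cc(\sigma)$ on a given box $Q_\beta$ once $\eps=\eps_\beta$ is small.
The function $\lambda_0$ will be chosen below from constants that do not depend on $m$, $\rho$ or $\delta$.
The constants in $O(\eps)$, and the required smallness of $\eps$, may depend on $m$ and $\rho$.

Since $\gamma-g=O(\eps)$, the tensor $\gamma$ is a metric for small $\eps$.
Where $t\geq\eps$, Lemma~\ref{cutoff} shows that $\chi$, $\omega$ and their derivatives up to order two are $O(\eps)$.
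So the $2$-jets of $\gamma$ and $g$ differ by $O(\eps)$ there, and $\gamma$ satisfies $\Cc(\sigma)$ for small $\eps$ by (F1) and compactness.

\emph{The curvature where $t\leq\eps$.}
Let $\eps$ be so small that $\rho=1$ near $[0,\eps]\times B_\beta$ and $\eps|m|\leq1$ on $Q_\beta$.
Fix a point $(t,y)$ of the box with $t\leq\eps$, and set
\[
u:=s\,\eta(t,y)\in[0,1].
\]
We compare $\gamma$ with $G:=g+u(\tilde g-g)=g+utT$, in which $u$ is treated as a constant.
A superscript $\circ$ denotes evaluation at $(0,y)$; all other quantities are evaluated at $(t,y)$.
Note that $G^\circ=g^\circ$.
From $\chi_t=\eta$, $\omega_t=2\chi$ and Lemma~\ref{cutoff}, the product rule gives
\begin{align*}
J\gamma&=(JG)^\circ+O(\eps),\\
\gamma_{ty}&=(G_{ty})^\circ+s\eta_y\,T^\circ+O(\eps),\\
\gamma_{tt}&=(G_{tt})^\circ-2u\,m^\circ+s\eta_t\,T+O(\eps).
\end{align*}
Every term except $s\eta_tT$ is bounded uniformly in $\delta$.
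Lemma~\ref{structure} therefore yields
\begin{equation}\label{main}
\iota_\gamma^\ast R_\gamma=(\iota_G^\ast R_G)^\circ+Y+E+u\,L_{g^\circ}(m^\circ)+O(\eps),
\end{equation}
where
\[
Y:=-\tfrac12s\eta_t\,L_{g^\circ}(T^\circ),\qquad
E:=sP_{g^\circ}(\eta_yT^\circ)-\tfrac12s\eta_t\bigl(L_\gamma(T)-L_{g^\circ}(T^\circ)\bigr).
\]
Write $|\dd t|$ for the norm with respect to $g^\circ$.
By the definition of $L$, by (A1) and by $\eta_t\leq0$,
\[
L_{g^\circ}(m^\circ)=\lambda|\dd t|^2\,\ee,\qquad Y=-s\eta_t\,|\dd t|\;h\KN\bb^\perp\in\Cz.
\]
The tensor $E$ lies in $\Pp$.
Since $\chi\leq t$ and $\omega|m|\leq2t$, both $|\gamma-g^\circ|$ and $|T-T^\circ|$ are at most $t$ times a constant that depends only on $g$, $T$ and the box.
As $L$ is smooth, the same is true of $\|L_\gamma(T)-L_{g^\circ}(T^\circ)\|$ for small $\eps$.
Lemma~\ref{cutoff}(c) now gives
\begin{equation}\label{error}
\|E\|\leq\mathrm{const}\cdot s\,\bigl(|\eta_y|+t|\eta_t|\bigr)\leq c_\beta\,s\sqrt\eta\leq c_\beta\sqrt u,
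\end{equation}
where $c_\beta$ does not depend on $m$, $\rho$ or $\delta$.

\emph{The choice of $\lambda_0$.}
Let $Z$ be the compact set of all triples
\[
\bigl(\sigma(0,y),\ (\iota_G^\ast R_G)^\circ+E',\ u\bigr),\qquad
\xi\in K,\quad y\in B_\beta,\quad u\in[0,1],\quad E'\in\Pp,\quad\|E'\|\leq c_\beta\sqrt u,
\]
where again $G=g+utT$.
We have $\II_G=\II_g-uh$ by~\eqref{sff}.
So the middle entry lies in $\Cc(\sigma(0,y))+\Pp$ by~\eqref{gauss} and (A2).
For $u=0$ it is the curvature tensor of $g$, which lies in $\Cc(\sigma(0,y))$.
Let $\Lambda_\beta$ be the number that Lemma~\ref{absorb} provides for $Z$.
As $K$ is compact and the $B_\beta$ are locally finite, there is a smooth $\lambda_0$ with $\lambda_0|\dd t|^2\geq\Lambda_\beta$ on $B_\beta$ for all $\beta$ and $\xi$.

\emph{Conclusion.}
For $\lambda\geq\lambda_0$, rewrite~\eqref{main} as
\[
\iota_\gamma^\ast R_\gamma=\Bigl[(\iota_G^\ast R_G)^\circ+E+u\Lambda_\beta\ee\Bigr]+O(\eps)+\Bigl[Y+u\bigl(\lambda|\dd t|^2-\Lambda_\beta\bigr)\ee\Bigr].
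\]
By~\eqref{error}, the pair formed by $\sigma(0,y)$ and the first bracket lies in a fixed compact subset of the open set in (F1).
For small $\eps$, the pair stays in that open set when we add the term $O(\eps)$ and replace $\sigma(0,y)$ by $\sigma(t,y)$.
The second bracket lies in $\Cz$.
Hence $\iota_\gamma^\ast R_\gamma\in\Cc(\sigma(t,y))$ by (F2).
\end{proof}

\subsection{Spaces of metrics with singularities}
Let $N=M_1\sqcup M_2$, as in Section~\ref{alignsec}.

\begin{lemma}\label{gausslemma}
Let $g=g_1\sqcup g_2\in\RR_{\Cc(\sigma)}(N)$ with $(g_1)_0=(g_2)_0$.
Suppose that $h:=\II_{g_1}+\II_{g_2}$ satisfies
\begin{equation}\label{corner}
h\KN\bb^\perp\in\Cz\qquad\text{and}\qquad h\KN h\in\Cz+\Pp
\end{equation}
at every point.
Then $k:=(-\II_{g_2})\sqcup\II_{g_2}$ is admissible for $g$.
\end{lemma}

\begin{proof}
On $M_2$ we have $k=\II_g$.
On $M_1$ we have $\II_g-k=h$, so (A1) holds.
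Expanding the products and using~\eqref{gauss} for both metrics gives
\[
R_{g_0}-\tfrac12(\II_{g_1}-uh)\KN(\II_{g_1}-uh)=(1-u)\,R_{g_1}|_{T\Sigma}+u\,R_{g_2}|_{T\Sigma}+\tfrac12u(1-u)\,h\KN h.
\]
The right-hand side lies in $\Cc(\sigma)+\Pp$ by the convexity of $\Cc(\sigma)$ and (F2).
\end{proof}

\begin{theorem}\label{gluing}
Let $\Cc$ be a flexible family and let $\sigma\colon M\to\R$ be continuous.
Let $\Hh$ be a non-empty $\On(n-1)$-invariant set of symmetric bilinear forms on $\R^{n-1}$ that satisfy~\eqref{corner}, and assume that $s\Hh\subset\Hh$ for all $s\in[0,1]$.
Then
\[
\RR_{\Cc(\sigma)}(M)\hookrightarrow\RR^\Hh_{\Cc(\sigma)}(M_1\sqcup M_2)
\]
is a weak homotopy equivalence.
\end{theorem}

\begin{proof}
The first space is a topological subspace of the second.
So it suffices to deform a given family $g$ in the second space, with $K$ a closed disc, into a family of metrics that are smooth on $M$, in such a way that smooth members stay smooth throughout, see~\cite[Sec.~4.1]{Hatcher}.
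By Lemma~\ref{align}, we may assume that all members of $g$ are continuous on $M$.

On the bicollar, let
\[
\tilde g:=g_2|_{z=0}+z\,(\partial_zg_2)|_{z=0}
\]
be the first Taylor polynomial of $g_2$ in $z$.
It is smooth across $\Sigma$ and agrees with $g$ on $TM|_\Sigma$.
As a tensor field on the collar of $N$, it has second fundamental form $(-\II_{g_2})\sqcup\II_{g_2}$, which is admissible by Lemma~\ref{gausslemma}.
We apply Theorem~\ref{deform}.
Choose a smooth function $\lambda$ on $\Sigma$ that exceeds $\lambda_0$ on both $\partial M_1$ and $\partial M_2$, and let $m$ be the pull-back of $\lambda g_0$ to the bicollar.
The resulting homotopy $(1-s)g+sf$ satisfies $\Cc(\sigma)$, and near $\Sigma$ it equals
\[
(1-s)\,g+s\,(\tilde g-z^2m).
\]
Thus it induces $g_0$ on $\Sigma$ from both sides, and its second fundamental forms add up to $(1-s)(\II_{g_1}+\II_{g_2})\in\Hh$.
Since $\tilde g-z^2m$ is smooth across $\Sigma$, the metric $(1-s)g+sf$ is smooth on $M$ if $s=1$ or if $g$ is smooth.
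\end{proof}

\begin{proof}[Proof of Theorems A and B]
By Proposition~\ref{examples}, the constant family $\Cc$ is flexible, so only~\eqref{corner} has to be checked.
For Theorem~A, let $e_2,\dots,e_n$ diagonalise $h$, with eigenvalues $h_i\geq0$.
The curvature operators of $h\KN h$ and $h\KN\bb^\perp$ are diagonal in the basis $e_i\wedge e_j$, with entries $2h_ih_j$, $h_i$ or $0$.
Hence both tensors lie in $\overline{\Cc_{\mathcal R>0}}\subset\overline\Cc$.
For Theorem~B, the first condition in~\eqref{corner} is the definition of $\Hh$, and the second is automatic by Proposition~\ref{examples}.
\end{proof}

\begin{remark}\label{general}
Theorem~\ref{gluing} contains the general versions~\cite[Thms.~3.21 and~4.5]{F26} of Theorems~A and~B.
For P-flexible families take $\Hh=\{h:h\KN h,\ h\KN\bb^\perp\in\Cz\}$, and for GL-flexible families take $\Hh=\{h:h\KN\bb^\perp\in\Cz\}$.
In those theorems the inclusion is factored through the space of metrics with $\II_{g_1}+\II_{g_2}\geq0$.
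Whenever that space is contained in $\RR^\Hh_{\Cc(\sigma)}$, for instance if $\Cc_{\mathcal R>0}\subset\Cc(0)$, it corresponds to the set $\Hh\cap\{h\geq0\}$.
Theorem~\ref{gluing} applies to this set too, so both factors are weak homotopy equivalences.
\end{remark}

\section{Deformations of the second fundamental form}

If $\ee\in\Cc(0)$, then (A2) holds automatically by Proposition~\ref{examples} and (F2).
In that case $k$ is admissible for $g$ exactly if $(\II_g-k)\KN\bb^\perp\in\Cz$.

\begin{proof}[Proof of Theorem C]
Let $T$ be the pull-back of $2|\dd t|_g^{-1}(\II_g-k)$ to the collar.
By~\eqref{sff}, the tensor $\tilde g:=g+tT$ has $\II_{\tilde g}=k$, which is admissible.
Apply Theorem~\ref{deform}, taking for $m$ the pull-back of $\lambda_0g_0$.
The segment from $g$ to $f$ is the required path.
\end{proof}

The deformation principles in~\cite{F26} also prescribe the form of the metrics near $\Sigma$ in geodesic collars.
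This refinement is not needed for Theorems~A, B and~C, but it too follows from Theorem~\ref{deform}.
We use a standard consequence of the inverse function theorem: for a family of metrics $g$, the geodesic collar coordinates, in which $g=\dd r^2+g_r$, are defined near $\Sigma$ and depend continuously on $\xi$; see \cite[Facts~CN1 and~CN2]{F25}.

\begin{corollary}\label{normalform}
Let $g$ be a family in $\RR_{\Cc(\sigma)}(N)$ and let $k$ be a family of tensor fields admissible for $g$.
Then there is a smooth positive function $\Lambda_0$ on $\Sigma$ with the following property.
For every smooth $\Lambda\geq\Lambda_0$ and every neighbourhood $\UU$ of $\Sigma$, there is a homotopy $(g^s)_{s\in[0,1]}$ in $\RR_{\Cc(\sigma)}(N)$ with $g^0=g$ that is constant outside $\UU$ and is given near $\Sigma$ by
\[
g^s=\dd r^2+
\begin{cases}
(1-2s)\,g_r+2s\,\bigl(g_0-2r\,\II_g-\Lambda r^2g_0\bigr),&s\leq\tfrac12,\\[2pt]
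g_0-2r\,\bigl((2-2s)\,\II_g+(2s-1)\,k\bigr)-\Lambda r^2g_0,&s\geq\tfrac12.
\end{cases}
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{deform} over the parameter space $K\times[0,1]$, with points $(\xi,q)$, to
\[
\tilde g:=\dd r^2+g_0-2r\bigl((1-q)\,\II_g+qk\bigr),\qquad m:=(r/t)^2\Lambda\,g_0.
\]
These tensor fields are smooth near $\Sigma$, and we extend them to the collar by a cut-off.
On $\Sigma$ we have $r/t=|\dd t|_g^{-1}$.
So $m$ meets the hypothesis of the theorem if $\Lambda\geq\lambda_0|\dd t|_g^2$ for all $\xi$, and we choose $\Lambda_0$ accordingly.
Let $f_q$ be the resulting metrics.
Follow the segment from $g$ to $f_0$, and then the path $q\mapsto f_q$.
\end{proof}

For GL-flexible families, all assertions of~\cite[Thm.~4.3]{F26} can be read off from this formula.
The same is true of~\cite[Thm.~3.19]{F26} if we take $N=M_1\sqcup M_2$, the tensor $k$ of Lemma~\ref{gausslemma}, and the same function $\Lambda$ on both sides.

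\end{document}
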